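\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\dfnterm}[1]{\textit{\textbf{#1}}}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Pf}{\medbreak\noindent{\it Proof.\enspace}}
\newcommand{\Pfof}[1]{\medbreak\noindent{\it Proof of #1.\enspace}}
\newcommand{\Qed}{\hfill$\dashv$\medbreak}

\begin{document}
\title{\bf A Short Proof That Consistent Random Orderings Are Uniform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Angel, Kechris and Lyons that
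consistent random orderings of finite graphs, $K_t$-free graphs, uniform
hypergraphs and metric spaces are uniform. We show that changing a single edge,
or doubling a least distance, has no effect on the ordering. The only tool is
Kolmogorov's maximal inequality for simple random walk. The same argument gives
their quantitative theorem without its logarithmic factor. We also show by a
variant that a consistent random ordering of the graphs with at most $n$ vertices
is within $O(1/n)$ of uniform on each fixed graph, which is the optimal order.
\end{abstract}

\section{Introduction}
\subsection{Random Orderings}

Suppose that the vertices of every finite graph are to be listed in a random
order, by a rule that ignores their names and that commutes with deleting
vertices. Can the edges have any influence on the list?

To state the question precisely, let $\K$ be a class of finite graphs,
hypergraphs or metric spaces that is \dfnterm{hereditary}, i.e., closed under
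isomorphism and under taking induced substructures. An \dfnterm{embedding} is an
isomorphism onto an induced substructure. A \dfnterm{consistent random ordering}
of $\K$ gives each $G\in\K$ a probability measure $\mu_G$ on the linear orderings
of its vertices, in such a way that every embedding $\phi\colon H\to G$ pulls
$\mu_G$ back to $\mu_H$. The uniform measures $\nu_G$ form one example. If every
permutation of the vertices of $G$ is an automorphism, then necessarily
$\mu_G=\nu_G$.

Our purpose is to give a simple proof of the main theorem of Angel, Kechris and
Lyons \cite[Theorem 1.1]{AKL}.

\begin{thm}\label{t.main}
Every consistent random ordering of each of the following classes is uniform:
\begin{enumerate}
\item[(i)] finite graphs and, for each $r\ge2$, finite $r$-uniform hypergraphs;
\item[(ii)] for each $t\ge 3$, finite $K_t$-free graphs;
\item[(iii)] for each additive subsemigroup $S$ of\/ $\mathbb R^+$, finite metric
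spaces whose non-zero distances lie in $S$.
\end{enumerate}
\end{thm}

The whole proof is in Sections \ref{s.graphs} and \ref{s.metric}. Here is the idea
for graphs. Given an edge $xy$, replace $x$ by $N$ copies, and toss a fair coin
for each copy to decide whether it is joined to $y$. Once $y$ is deleted, the
graph carries no trace of the coins, so the other vertices are ordered
independently of them. Putting $y$ back merely cuts a sequence of coin tosses in
two, and no cut produces an imbalance between heads and tails of order larger
than $\sqrt N$. Thus the presence of the edge $xy$ does not affect the law of the
ordering. We may therefore delete all the edges, and symmetry finishes the proof.

The argument is quantitative. Write $d_\TV(\mu,\nu):=\frac12\|\mu-\nu\|_1$.

\begin{thm}\label{t.quant}
For $2\le r\le k$, there is a constant $C(k,r)$ such that the following holds for
all $n\ge k$. If $(\mu_G)_G$ is a consistent random ordering of the $r$-uniform
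hypergraphs with at most $n$ vertices, and $H$ is one with $k$ vertices, then
\[
d_\TV(\mu_H,\nu_H)\le C(k,r)\,n^{-(r-1)/2}.
\]
\end{thm}

This is \cite[Theorem 1.2]{AKL} with a factor $\sqrt{\log n}$ removed. In Section
\ref{s.sharp}, which is not needed for Theorems \ref{t.main} and \ref{t.quant}, we
go further.

\begin{thm}\label{t.sharp}
Theorem \ref{t.quant} holds with $n^{-r/2}$ in place of $n^{-(r-1)/2}$.
\end{thm}

For graphs and $3\le k\le n$, the distance can be at least $c/n$, where $c>0$ is an
absolute constant \cite[Theorem 3.1]{AKL}. So for fixed $k\ge3$, the largest
possible distance has order exactly $1/n$. This answers the graph case of
\cite[Question 1.3]{AKL} up to a factor depending on $k$.

The original proof of Theorem \ref{t.main} builds a random structure $G$ such that,
under every ordering of $G$, a family of copies of $H$ is nearly equidistributed
among the orderings of $H$. It uses exponential concentration and a union bound
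over the orderings of $G$. For (ii) and (iii), it also needs dense hypergraphs of
large girth, following Ne\v set\v ril and R\"odl \cite{NR}. (The existence of such
a $G$, called the quantitative ordering property, is of separate interest and is
not reproved here.) Balister, Bollob\'as and Janson \cite{BBJ} obtained uniformity
for many classes of graphs by means of infinite blow-ups and de Finetti's theorem.
Jahel and Tsankov \cite{JT} treated a wide class of $\aleph_0$-categorical
structures, using unitary representations. Braunfeld, Jahel and Marimon \cite{BJM}
extended the original method to expansions other than orderings.

We borrow from these papers. Testing an ordering against a random structure comes
from \cite{NR,AKL}. Duplicating vertices and gluing at a vertex are the operations
studied in \cite{BBJ}. The aim of showing that $\mu_H$ does not depend on the
structure of $H$ is the viewpoint of \cite{BJM}. What we add is to put all the
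randomness at a single vertex. Consistency then supplies the independence that
makes concentration, large girth and limit objects unnecessary.

\subsection{Unique Ergodicity}

A \dfnterm{flow} of a topological group is a continuous action on a compact
Hausdorff space, and it is \dfnterm{minimal} if every orbit is dense. The group is
\dfnterm{uniquely ergodic} if each of its minimal flows has exactly one invariant
Borel probability measure. Theorem \ref{t.main} was proved in order to exhibit
such groups.

A hypergraph of a given \dfnterm{type} has finitely many kinds of hyperedges, each
kind having a fixed size of at least 2. It is \dfnterm{irreducible} if it has at
least two vertices and any two of them lie in a common hyperedge. Given a family
$\A$ of finite irreducible hypergraphs, a hypergraph is \dfnterm{$\A$-free} if no
member of $\A$ embeds in it. Section \ref{s.forb} extends Theorem \ref{t.main} to
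$\A$-free hypergraphs in a few lines. In Section \ref{s.ue}, we recall how this
gives the following part of \cite[Theorem 1.4]{AKL}.

\begin{cor}\label{c.ue}
Let $\K$ be the class of finite $\A$-free hypergraphs of a given type, or the class
of finite metric spaces with non-zero distances in a countable additive
subsemigroup of\/ $\mathbb R^+$. Then the automorphism group of the Fra\"iss\'e
limit of $\K$ is uniquely ergodic.
\end{cor}

\section{Graphs and Uniform Hypergraphs}\label{s.graphs}

In this section, we prove parts (i) and (ii) of Theorem \ref{t.main}, together
with Theorem \ref{t.quant}. Let $S_j$ be the sum of the first $j$ terms of a
sequence of independent uniform signs. Kolmogorov's maximal inequality
\cite[Section 2.5]{D} says that $\Prob[\max_{j\le N}|S_j|\ge s]\le N/s^2$ for
$s>0$. Hence
\begin{equation}\label{e.max}
\E\Big[\max_{j\le N}|S_j|\Big]\le\int_0^\infty\min\{1,N/s^2\}\,ds=2\sqrt N .
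\end{equation}

The following lemma serves for all our classes. We write $G-y$ for the structure
induced by $G$ on the vertices other than $y$.

\begin{lem}\label{l.one}
Let $(\mu_G)_G$ be a consistent random ordering of a hereditary class $\K$. Let
$H_+,H_-\in\K$ have the same vertex set $V$, where $|V|\ge2$, and let $y\in V$.
Suppose that there are structures $G_\eps\in\K$, for $\eps\in\{\pm1\}^N$, on a
common vertex set $W\ni y$, and maps $\phi_1,\dots,\phi_N\colon V\to W$ that fix
$y$, such that
\begin{enumerate}
\item[(a)] $G_\eps-y$ does not depend on $\eps$;
\item[(b)] $\phi_i$ embeds $H_{\eps_i}$ in $G_\eps$, for all $i$ and $\eps$.
\end{enumerate}
Then $|\mu_{H_+}(\sigma)-\mu_{H_-}(\sigma)|\le 8/\sqrt N$ for every ordering
$\sigma$ of $V$.
\end{lem}

\Pf
Choose $\eps$ uniformly at random, and then choose an ordering $\prec$ of $W$ with
law $\mu_{G_\eps}$. Let $A_i$ be the event that $\phi_i$ is increasing from
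$\sigma$ to $\prec$. By (b), $\Prob[A_i\mid\eps]=\mu_{H_{\eps_i}}(\sigma)$, so
\begin{equation}\label{e.mean}
\E\Big[\sum_{i=1}^N\eps_i\one_{A_i}\Big]
=\frac N2\big(\mu_{H_+}(\sigma)-\mu_{H_-}(\sigma)\big).
\end{equation}

By (a), the restriction of $\prec$ to $W\setminus\{y\}$ is independent of $\eps$.
Condition on this restriction, so that $\eps$ is still uniform. The set $J$ of
those $i$ for which $\phi_i$ is increasing on $V\setminus\{y\}$ is now fixed. Let
$u$ and $v$ be the immediate predecessor and successor of $y$ in $\sigma$. The
event $A_i$ occurs iff $i\in J$ and $\phi_i(u)\prec y\prec\phi_i(v)$, whence
\begin{equation}\label{e.split}
\sum_{i=1}^N\eps_i\one_{A_i}
=\sum_{i\in J,\ \phi_i(u)\prec y}\eps_i\;-\sum_{i\in J,\ \phi_i(v)\prec y}\eps_i .
\end{equation}
(If $y$ is first in $\sigma$, the first sum on the right is over all of $J$. If $y$
is last, the second is empty.)

List $J$ according to the position of $\phi_i(u)$, breaking ties by index. This
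list is fixed by the conditioning. Wherever $y$ falls, the first sum on the right
of \eqref{e.split} runs over an initial segment of the list. By \eqref{e.max}, its
absolute value has conditional expectation at most $2\sqrt N$. The same holds for
the second sum, with $v$ in place of $u$. So \eqref{e.mean} is at most $4\sqrt N$
in absolute value.
\Qed

Let $H$ be an $r$-uniform hypergraph on $V$. To \dfnterm{blow up} a set of its
vertices, replace each of them by $m$ copies, let $\pi$ be the natural projection
onto $V$, and declare an $r$-set $f$ to be a hyperedge iff $\pi(f)$ is a hyperedge
of $H$. Choosing one copy of each of these vertices gives an embedding of $H$ in
the blow-up.

\Pfof{Theorem \ref{t.main}(i), (ii) and Theorem \ref{t.quant}}
Let $e$ be a hyperedge of $H$ and let $y\in e$. Put $H_+:=H$, and let $H_-$ be $H$
with the hyperedge $e$ deleted. Blow up $e\setminus\{y\}$ in $H$. The $N:=m^{r-1}$
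choices of copies give embeddings $\phi_1,\dots,\phi_N$ of $H$. Form $G_\eps$ from
the blow-up by deleting the hyperedges $\phi_i(e)$ with $\eps_i=-1$. All of these
contain $y$, which gives (a). The image of $\phi_i$ contains $\phi_j(e)$ only for
$j=i$, which gives (b). If $H$ is a $K_t$-free graph, then so are $H_-$ and
$G_\eps$, because $\pi$ maps a clique injectively to a clique.

By Lemma \ref{l.one}, deleting $e$ changes $\mu_H(\sigma)$ by at most
$8m^{-(r-1)/2}$. Delete all the hyperedges, one at a time. The resulting
hypergraph is ordered uniformly, by symmetry. Hence, if $H$ has $k$ vertices,
\[
\Big|\mu_H(\sigma)-\frac1{k!}\Big|\le 8\binom kr m^{-(r-1)/2}.
\]
For Theorem \ref{t.main}, let $m\to\infty$. For Theorem \ref{t.quant}, take
$m:=\lfloor n/k\rfloor\ge n/(2k)$, so that each $G_\eps$ has at most $n$ vertices,
and sum over $\sigma$.
\Qed

\section{Metric Spaces}\label{s.metric}

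For metric spaces, we double a least distance instead of deleting an edge.

\Pfof{Theorem \ref{t.main}(iii)}
Let $H=\langle V,d\rangle$ be a space in the class with at least two points. Let
$D$ be its diameter and $a=d(x,y)$ its least non-zero distance. Suppose that $a<D$.
Put $H_-:=H$, and obtain $H_+$ by raising the distance between $x$ and $y$ to
$b:=\min\{2a,D\}\in S$.

Replace $x$ by copies $x_1,\dots,x_N$, and let $\pi$ be the projection onto $V$.
Define $G_\eps$ by $d_\eps(u,v):=d(\pi u,\pi v)$, except on the following pairs:
\[
d_\eps(x_i,x_j):=a\quad\text{if }i\ne j,\qquad\qquad
d_\eps(x_i,y):=b\quad\text{if }\eps_i=+1 .
\]
For all $u\ne v$, the value $d_\eps(u,v)$ lies in $S$ and is at least
$\max\{a,d(\pi u,\pi v)\}$. To check the triangle inequality, let $u,v,w$ be
distinct. If $\{u,v\}$ is one of the exceptional pairs, then
\[
d_\eps(u,v)\le 2a\le d_\eps(u,w)+d_\eps(w,v).
\]
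Otherwise,
\[
d_\eps(u,v)=d(\pi u,\pi v)\le d(\pi u,\pi w)+d(\pi w,\pi v)
\le d_\eps(u,w)+d_\eps(w,v).
\]
Thus $G_\eps$ belongs to the class, and so does $H_+$ (take $N=1$).

Let $\phi_i$ send $x$ to $x_i$ and fix the other points. Conditions (a) and (b) of
Lemma \ref{l.one} hold by construction, and $N$ is arbitrary, so $\mu_{H_+}=\mu_H$.
Now repeat with $H_+$ in place of $H$. Each step preserves the diameter, and it
either doubles a distance or raises it to $D$. After finitely many steps, all
non-zero distances therefore equal $D$, and such a space is ordered uniformly, by
symmetry.
\Qed

This completes the proof of Theorem \ref{t.main}.

\section{Forbidden Subgraphs}\label{s.forb}

Lemma \ref{l.one} also applies to classes in which vertices cannot be duplicated.
To \dfnterm{glue} two hypergraphs at a vertex, take their disjoint union and
identify a vertex of one with a vertex of the other. For graphs, the next theorem
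is due to Balister, Bollob\'as and Janson \cite{BBJ}.

\begin{thm}\label{t.glue}
Let $\K$ be a hereditary class of finite hypergraphs of a given type that is closed
under disjoint unions and under gluing at a vertex. Then every consistent random
ordering of $\K$ is uniform.
\end{thm}

\Pf
Let $H_+\in\K$ have at least two vertices, and let $y$ be one of them. Form $H_-$
by deleting all the hyperedges that contain $y$. It is the disjoint union of
$H_+-y$ and a point, so it lies in $\K$. Let $G_\eps$ consist of copies of
$H_{\eps_1},\dots,H_{\eps_N}$ glued at $y$, and let $\phi_i$ be the map onto the
$i$th copy. Then (b) holds, and so does (a), since $G_\eps-y$ consists of $N$
disjoint copies of $H_+-y$. Letting $N\to\infty$ gives $\mu_{H_+}=\mu_{H_-}$. Doing
this at each vertex in turn leaves a hypergraph with no hyperedges.
\Qed

A copy of an irreducible hypergraph, or of a 2-connected graph, inside a disjoint
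union or a gluing must lie within one of the two pieces. So the theorem covers
$\A$-free hypergraphs, as well as every class of graphs defined by forbidding
2-connected induced subgraphs; compare \cite[Theorems 5.1 and 5.3]{AKL}.

\section{A Sharper Bound}\label{s.sharp}

Here we prove Theorem \ref{t.sharp}. Keep the hypotheses of Theorem \ref{t.quant},
put $m:=\lfloor n/k\rfloor$, and fix a set $V$ of $k$ vertices. For an $r$-uniform
hypergraph $H$ on $V$ and an $r$-set $e\subseteq V$, let $H\cup e$ and
$H\setminus e$ be the versions of $H$ with and without the hyperedge $e$. Define
\[
\delta_e(H,\sigma):=\mu_{H\cup e}(\sigma)-\mu_{H\setminus e}(\sigma).
\]
An \dfnterm{interval} of $\sigma$ is a set of vertices that are consecutive in
$\sigma$.

\begin{lem}\label{l.two}
If $e$ is not an interval of $\sigma$, then $|\delta_e(H,\sigma)|\le 2m^{-r/2}$.
\end{lem}

\Pf
Some vertex $z\notin e$ splits $e$ into non-empty sets $L$ and $R$, lying before
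and after $z$ in $\sigma$. Blow up $e$ in $H\cup e$; the result has at most $n$
vertices. Let $\alpha$ range over the $m^{|L|}$ choices of one copy of each vertex
of $L$, and $\beta$ over the $m^{|R|}$ such choices for $R$. Each pair gives a map
$\phi_{\alpha\beta}$ from $V$ to the blow-up. Take independent uniform signs
$\eps_\alpha$ and $\eta_\beta$, and delete the hyperedge $\alpha\cup\beta$ whenever
$\eps_\alpha\eta_\beta=-1$. Order the resulting hypergraph $G$ with law $\mu_G$.

On the vertices up to and including $z$, the map $\phi_{\alpha\beta}$ depends only
on $\alpha$. Let $A_\alpha$ be the event that it is increasing there. Define
$B_\beta$ likewise, using the vertices from $z$ onward, and put
\[
X:=\sum_\alpha\eps_\alpha\one_{A_\alpha},\qquad
Y:=\sum_\beta\eta_\beta\one_{B_\beta}.
\]
The map $\phi_{\alpha\beta}$ is increasing on $V$ iff $A_\alpha\cap B_\beta$ occurs.
It embeds $H\cup e$ or $H\setminus e$ according to the sign
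$\eps_\alpha\eta_\beta$. As in \eqref{e.mean}, this gives
$\E[XY]=m^r\delta_e(H,\sigma)/2$.

Removing the copies of $R$ from $G$ leaves a hypergraph that does not depend on the
signs, and its ordering determines every $A_\alpha$. So the family
$(A_\alpha)_\alpha$ is independent of the signs, and
$\E[X^2]=\sum_\alpha\Prob[A_\alpha]\le m^{|L|}$. Similarly, $\E[Y^2]\le m^{|R|}$. By
the Cauchy--Schwarz inequality, $|\E[XY]|\le m^{r/2}$.
\Qed

\Pfof{Theorem \ref{t.sharp}}
Implicit constants below depend only on $k$ and $r$. As in Section \ref{s.graphs},
it suffices to show that $\delta_e(H,\sigma)=O(m^{-r/2})$ for all $H$, $e$ and
$\sigma$. By Lemma \ref{l.two}, we may assume that $e$ is an interval of $\sigma$.

Let the permutations of $e$ act on the $r$-subsets of $V$. Each orbit contains at
most one interval. Indeed, an $r$-set $f$ that is equal to $e$ or disjoint from it
is fixed. Any other interval $f$ of size $r$ overhangs $e$ on exactly one side, and
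so is determined by $f\setminus e$, which is constant on the orbit. We can therefore
make $H$ invariant under the permutations of $e$ by adding and deleting only
hyperedges that are not intervals. By Lemma \ref{l.two}, this changes
$\delta_e(H,\sigma)$ by $O(m^{-r/2})$. So we may assume that $H$ is invariant.

Fix $y\in e$, and let $\tau$ range over the $k$ orderings that agree with $\sigma$
on $V\setminus\{y\}$. Since $H\cup e$ and $H\setminus e$ agree off $y$, consistency
gives
\[
\sum_\tau\delta_e(H,\tau)=0 .
\]
The set $e$ is an interval of exactly $r$ of these orderings. They arise from
$\sigma$ by permuting $e$, so by invariance, each contributes $\delta_e(H,\sigma)$.
Every other term is $O(m^{-r/2})$ by Lemma \ref{l.two}. Hence
$r\,\delta_e(H,\sigma)=O(m^{-r/2})$.
\Qed

\section{Universal Minimal Flows and Unique Ergodicity}\label{s.ue}

For completeness, we recall the deduction of Corollary \ref{c.ue}, which is that of
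\cite[Sections 8 and 9]{AKL}. Let $M$ be the Fra\"iss\'e limit of $\K$, let $\Gamma$
be its automorphism group, and let $\LO$ be the compact space of all linear
orderings of $M$. We quote the fact that, for these classes, $\LO$ is the universal
minimal flow of $\Gamma$: it is minimal, and every minimal flow is its image under a
continuous equivariant map. See \cite[Section 8]{KPT} and, for general sets of
distances, \cite{N}.

\Pfof{Corollary \ref{c.ue}}
Since $M$ is ultrahomogeneous, the finite marginals of an invariant measure on
$\LO$ form a consistent random ordering of $\K$. By Theorems \ref{t.main} and
\ref{t.glue}, the uniform measure $\lambda$ is thus the only invariant measure on
$\LO$. Every minimal flow carries an image of $\lambda$, so $\Gamma$ is amenable.

Now let $p\colon\LO\to Z$ be a continuous equivariant surjection and let $\rho$ be
an invariant measure on $Z$. The probability measures on $\LO$ with image $\rho$
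form a non-empty, compact, convex, invariant set. By amenability, this set contains
a fixed point, which can only be $\lambda$. Thus $\rho=p_*\lambda$.
\Qed

\section{Some Open Problems}

Theorem \ref{t.sharp} gives the right order in $n$ when $r=2$. For $r\ge3$, a lower
bound of order $n^{-(r-1)}$ is proposed in \cite[Remark 3.5]{AKL}, and we do not
know where the truth lies.

\begin{question}
Is the exponent $r/2$ in Theorem \ref{t.sharp} optimal for $r\ge3$?
\end{question}

Our constants include a factor $k!$, because we treat one ordering at a time.

\begin{question}
How fast can $k$ grow with $n$ if every consistent random ordering of the graphs
with at most $n$ vertices is to be within $o(1)$ of uniform on every graph with $k$
vertices?
\end{question}

\end{document}
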